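\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Copt}{C_{\mathit{Opt}}}

\title{Online Facility Location with Mobile Facilities\\ in Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Online Facility Location when the algorithm may move its open facilities at a cost of $D$ per unit of distance.
On the real line, this is known to reduce the competitive ratio for $n$ clients from $\Theta(\log n/\log\log n)$ to $\Theta(\log D/\log\log D)$.
In higher dimensions, the known bounds also depend on the number of facilities in an optimal solution.

We remove this dependence and determine the optimal ratio including its leading constant.
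Our algorithm is deterministic and $(1+o(1))\frac{\ln D}{\ln\ln D}$-competitive in every metric space, even for non-uniform opening costs.
A matching lower bound holds for randomized algorithms in every normed space.
The upper bound rests on a simple rule which irrevocably divides the clients into groups and loses only a constant factor if each group receives one facility in hindsight.

We obtain equally sharp bounds for every nondecreasing movement cost function and, in normed spaces, for facilities of limited speed.
For the classical problem without movement, the optimal ratio turns out to be $(1+o(1))\frac{\ln n}{\ln\ln n}$, with or without randomization.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A provider who rolls out a service in a network has to place its first instances when only a few users are known.
Each instance is expensive to set up, and each user suffers from the distance to the instance which serves it.
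As more users join, an early placement often turns out to be in the right region but at the wrong spot.
If the service runs in a virtual machine, the natural reaction is to migrate it to a nearby host instead of paying for a second copy.

The Online Facility Location Problem models the placement decisions in this scenario.
Clients appear one after another in a metric space and must be connected to an open facility.
The algorithm pays for opening facilities and for the lengths of the connections.
Facilities stay where they were opened, and the known lower bound exploits exactly this.
It lets the clients close in on a single point, so that the algorithm pays the full opening cost again and again for smaller and smaller corrections.

It is therefore natural to allow facilities to move and to charge for the distance.
This gives the algorithm a new way to fail.
A facility may be shared by clients which the optimal solution serves from several different places, and following some of them harms the others.
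On the line, these clients can pull in only two directions.
In a general metric there is no such limit, and it has been open whether the ratio achieved on the line carries over even to Euclidean spaces of higher dimension.

We show that it carries over to all metric spaces.
Our approach separates the question of which clients belong together from the question of where their facility should be.
The first can be answered online at the loss of a constant factor.
The second then concerns only one facility at a time.

\subsection{Related Work}

Online Facility Location was introduced by Meyerson~\cite{Meyerson01}, who gave a randomized $\calO(\log n)$-competitive algorithm for $n$ clients.
Fotakis~\cite{Fotakis08} proved that the competitive ratio is $\Theta(\log n/\log\log n)$.
His upper bound is deterministic, and his lower bound applies to randomized algorithms on the line.
We are not aware of an earlier determination of the leading constant.
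Constant ratios are possible if the clients arrive in random order; see~\cite{Huang26,Peng26} for recent results in that setting.

The model with mobile facilities is due to Feldkord and Meyer auf der Heide~\cite{Feldkord18}; see also the journal version with Knollmann~\cite{Feldkord22}.
They consider Euclidean spaces with a uniform opening cost, a movement cost of $D$ per unit of distance and, optionally, a limit on the distance per time step.
Their algorithms are randomized and memoryless.
They are optimal up to constant factors on the line, where the ratio for unlimited movement is $\Theta(\log D/\log\log D)$.
In higher dimensions their bounds additionally grow with the number of optimal facilities.

Div\'eki and Imreh~\cite{Diveki11} had earlier given a $2$-competitive algorithm for a model in which movement is free.
Guo et al.~\cite{Guo20} maintain a constant approximation by closing facilities and reconnecting clients, and they count the changes instead of charging for them.
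Coester, Huang and Mitzenmacher~\cite{Coester26} study a fixed number of movable centers which compete against a moving optimum.

Closest to our grouping rule is the incremental version of Facility Location, where clients are put into clusters on arrival and clusters may later be merged.
Fotakis~\cite{Fotakis06} achieved a constant ratio in this model.
We cannot use merges, because a facility which has been paid for is never refunded.
Clusters which are never merged and whose centers are chosen in hindsight were studied for $k$-Median by Moseley, Newman and Pruhs~\cite{Moseley23}, whose algorithm is given a bound on the optimal cost.

Our proofs use several known techniques.
Balls which contain enough clients to pay for a facility go back to Mettu and Plaxton~\cite{Mettu03}.
Replacing a center by a new one in its vicinity is the main step of the memoryless algorithm of Fotakis~\cite{Fotakis11}.
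Moving to the best point for the latest batch of requests is the Move-To-Min strategy for Page Migration~\cite{Awerbuch93}, and approaching such a point at bounded speed is taken from the Move-to-Center algorithm for the Mobile Server Problem~\cite{Feldkord19}.
Our lower bound refines the nested construction of~\cite{Fotakis08}.

\subsection{Our Contribution}

We determine the competitive ratio of Online Facility Location with mobile facilities up to lower order terms.
All our algorithms are deterministic, and all our lower bounds hold for randomized algorithms against an oblivious adversary.

For a movement cost of $D$ per unit of distance, we achieve the ratio $(1+o(1))\frac{\ln D}{\ln\ln D}$ in every metric space and for arbitrary opening costs.
This is optimal in every normed space, already for uniform opening costs.
If in a normed space with opening cost $f$ each facility may travel a distance of at most $m$ per step, the optimal ratio is
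\[
 (1+o(1))\frac{\ln Q}{\ln\ln Q},\qquad\text{where } Q=\max\bigl\{D,\sqrt{f/m}\bigr\}.
\]
These two results close the gaps left for higher dimensions in~\cite{Feldkord18,Feldkord22}.
Unlike the algorithms given there, ours store the past clients.

More generally, let a move over distance $r$ cost $g(r)$ for any nondecreasing function $g$.
We show that the optimal ratio over all metric spaces with opening cost $f$ is
\[
 (1+o(1))\frac{\Lambda}{\ln\Lambda},\qquad\text{where }
 \Lambda=\int_{f/n}^{f}\min\Bigl\{1,\frac{g(r)}{f}\Bigr\}\frac{dr}{r}.
\]
This identifies exactly the movement costs which permit a ratio independent of $n$.
It also covers the classical problem, for which we obtain the optimal ratio $(1+o(1))\frac{\ln n}{\ln\ln n}$ with non-uniform opening costs and without knowledge of $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our Model}\label{sec:model}

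We are given a metric space $(M,d)$ and a nonempty set $X\subseteq M$ of \emph{sites}.
Site $x$ has an opening cost $f(x)\geq f_{\min}>0$, and we write $f(Z)=\sum_{x\in Z}f(x)$ for a finite set $Z$ of sites.
In the \emph{uniform} case, $X=M$ and all sites have the same cost $f$.

In step $t$, a client $v_t\in M$ is revealed.
The algorithm may then open facilities at sites and move open facilities to other sites.
Afterwards it irrevocably assigns $v_t$ to an open facility.
Facilities are never closed or merged.
The total cost has three parts.

\begin{itemize}
\item Each facility costs the maximum of $f(x)$ over the sites $x$ it ever occupies.
In the uniform case this is simply $f$.
In general, it prevents the algorithm from reaching an expensive site for the price of a cheap one.
\item A move over distance $r$ costs $g(r)$, where $g:[0,\infty)\to[0,\infty]$ is nondecreasing and $g(0)=0$.
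The \emph{linear} case is $g(r)=Dr$ with $D\geq1$.
The classical problem is the \emph{static} case, where $g(r)=\infty$ for all $r>0$.
\item Each client pays a service cost, which is its distance to the facility it is assigned to.
\end{itemize}

Since facilities move, we have to say when the last distance is measured.
Under \emph{instant service} it is measured at the moment of the assignment, and under \emph{delayed service} at the end of the input.
Under \emph{peak service} the client pays the largest distance which occurs from the moment of its assignment on.
We prove all upper bounds for peak service, so they hold for all three conventions.

For a finite nonempty set $O\subseteq X$ let
\[
 C(O)=f(O)+\sum_t d(v_t,O),\qquad\text{and let}\qquad \Copt=\inf_O C(O).
\]
An algorithm is $\alpha$-competitive if its (expected) cost is at most $\alpha\cdot\Copt$ on every input.
As in~\cite{Feldkord18}, the benchmark does not move its facilities.
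Under delayed and peak service this is no restriction, because an offline solution can open each facility at its final position.

Let $n\in\mathbb{N}\cup\{\infty\}$ be an upper bound on the number of clients.
Our results are expressed through
\begin{equation}\label{eq:Lambda}
 \Lambda=\sup_{x\in X}\int_{f(x)/n}^{f(x)}\min\Bigl\{1,\frac{g(r)}{f(x)}\Bigr\}\frac{dr}{r}.
\end{equation}
This quantity adds up, over all relevant distance scales, the price of a correction relative to the price of a facility.
We always have $\Lambda\leq\ln n$, with equality in the static case.
In the linear case with $n=\infty$ we have $\Lambda=1+\ln D$.
Every $o(1)$ term in a competitive ratio depends only on the parameter appearing in that ratio and vanishes as this parameter grows.
Normed spaces are real and have dimension at least one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds}\label{sec:lower}

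We begin with a bound for arbitrary movement costs.
As in~\cite{Fotakis08}, the clients reveal a random point digit by digit.
To obtain the leading constant, we give each digit many possible values and match the number of clients at each scale to the price of a correction.
We call $g$ subadditive if $g(r+r')\leq g(r)+g(r')$ for all $r,r'$.
This holds in the linear and in the static case.

\begin{theorem}\label{th:lower}
Fix $g$, a uniform opening cost $f$ and a finite $n$.
There is a finite subset of the real line on which every randomized online algorithm has a competitive ratio of at least $(1-o(1))\frac{\Lambda}{\ln\Lambda}$ under instant service.
If $g$ is subadditive, the same holds on the whole line.
\end{theorem}

\begin{proof}
Let $\rho=\lceil\Lambda\rceil$, $\beta=\lceil\sqrt{\ln\Lambda}\,\rceil$ and $h=\lfloor\log_\rho n\rfloor-1$.
We may assume that $\Lambda$ is large.
Then $2\leq\beta\leq\rho/5$, and $h\geq1$ because $n\geq e^\Lambda$.
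Define
\[
 r_i=f\rho^{-i},\qquad \bar g(r)=\min\{f,g(r)\},\qquad \Gamma=\sum_{i=1}^h\bar g(r_i).
\]
The integral of $\bar g(r)/r$ over $[r_{i+1},r_i]$ lies between $\bar g(r_{i+1})\ln\rho$ and $\bar g(r_i)\ln\rho$.
Since $r_{h+2}<f/n\leq r_h$, this gives
\begin{equation}\label{eq:Gamma}
 f\Bigl(\frac{\Lambda}{\ln\rho}-2\Bigr)\leq\Gamma\leq f\,\frac{\Lambda}{\ln\rho}.
\end{equation}

Draw $\xi_1,\ldots,\xi_h$ independently and uniformly from $\{0,\ldots,\beta-1\}$ and let $u_i=5\sum_{l=1}^i\xi_lr_l$.
The input has $h$ phases.
Phase $i$ consists of $N_i=\max\{1,\lceil\bar g(r_i)/r_i\rceil\}$ clients at $u_i$.
Since $N_i\leq\rho^i$, there are at most $2\rho^h\leq n$ clients.
Different choices of $(\xi_1,\ldots,\xi_i)$ make $u_i$ different multiples of $5r_i$, and
\begin{equation}\label{eq:tail}
 0\leq u_h-u_i\leq\frac{5(\beta-1)}{\rho-1}\,r_i\leq\frac{5\beta}{\rho}\,r_i\leq r_i.
\end{equation}
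The finite space consists of all possible values of $u_h$, which include all possible values of each $u_i$.
By~\eqref{eq:tail}, each of its points has distance at most $r_i$ or at least $4r_i$ from $u_i$.

A single facility at $u_h$ shows that
\[
 \Copt\leq f+\frac{5\beta}{\rho}\sum_{i=1}^hN_ir_i
 \leq f+\frac{5\beta}{\rho}(\Gamma+f)
 \leq f\Bigl(1+\frac{5\beta}{\ln\rho}+\frac{5\beta}{\rho}\Bigr)=(1+o(1))f.
\]

Now fix a deterministic algorithm.
An \emph{action} is an opening or a move, and its \emph{target} is the resulting position of the facility.
Let $U_i$ be the set of points within distance $2r_i$ of $u_i$.
Let $K_i$ be the service cost of phase $i$ plus the cost of all actions in phases $1,\ldots,i$ whose target lies in $U_i$.
We claim that $K_i\geq\bar g(r_i)$.

If all clients of phase $i$ pay more than $r_i$, the claim follows from $N_ir_i\geq\bar g(r_i)$.
Otherwise some facility is within distance $r_i$ of $u_i$ at some moment of phase $i$.
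Consider the last action up to this moment by which it entered $U_i$.
If this action was its opening, it cost $f\geq\bar g(r_i)$.
If it was a move in the finite space, it had length at least $3r_i$ and cost at least $g(r_i)$.
If it was a move on the line, then this move and the subsequent moves of the facility up to that moment have their targets in $U_i$ and a total length of at least $r_i$.
By subadditivity they cost at least $g(r_i)$.
This proves the claim.

The actions of phase $j$ are determined by $\xi_1,\ldots,\xi_j$.
Given these values and $i\geq j$, the set $U_i$ is uniformly distributed over $\beta^{i-j}$ disjoint sets.
Hence the expected number of terms $K_i$ which count a given action of phase $j$ is at most $\sum_{i\geq j}\beta^{j-i}\leq\frac{\beta}{\beta-1}$.
Each service cost is counted once.
The expected cost of the algorithm is therefore at least $(1-\frac1\beta)\Gamma$, which is $(1-o(1))f\frac{\Lambda}{\ln\Lambda}$ by~\eqref{eq:Gamma}.
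Yao's principle~\cite{Yao77} extends the bound to randomized algorithms.
\end{proof}

For the static and the linear case, the bound extends to every normed space and to every way of measuring the service cost.

\begin{theorem}\label{th:lowerlinear}
Consider any normed space with a uniform opening cost and any of the three service conventions.
Every randomized online algorithm has a competitive ratio of at least $(1-o(1))\frac{\ln n}{\ln\ln n}$ in the static case with at most $n$ clients, and at least $(1-o(1))\frac{\ln D}{\ln\ln D}$ in the linear case.
\end{theorem}

\begin{proof}
In the static case the three conventions coincide.
We place the input of Theorem~\ref{th:lower} on a line through the origin.
By the Hahn--Banach theorem, there is a projection onto this line which does not increase distances.
Projecting all facilities yields an algorithm for the line of no greater cost, so Theorem~\ref{th:lower} applies with $\Lambda=\ln n$.

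Given an algorithm for the linear case, define its \emph{frozen} version to make the same openings and assignments but to leave every facility where it was opened.
Freezing increases the service cost of a client by at most the total distance traveled by its facility.
If all facilities together travel a distance $L$, the service cost of $n$ clients thus grows by at most $nL$, while a movement cost of $DL$ is saved.
For $n=\lfloor D\rfloor$ the frozen version is no more expensive than the original, and the static bound applies to it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Group-and-Track Algorithm}\label{sec:alg}

Our algorithm \emph{Group-and-Track (GaT)} handles each client in two stages.
The grouping rule puts the client into a group, without regard to the positions of the facilities.
The tracking rule then serves it, treating each group as a separate instance with its own facilities.

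\paragraph{Grouping.}
A \emph{ball} is a pair $(x,a)$ of a site $x$ and a radius $a\in\{4^j:j\in\mathbb{Z}\}$.
It is \emph{heavy} at time $t$ if
\[
 a\cdot\bigl|\{t'\leq t: d(v_{t'},x)\leq a\}\bigr|\geq f(x).
\]
Two balls $(x,a)$ and $(x',a')$ \emph{conflict} if
\[
 d(x,x')\leq 2a+2a'+2\min\{a,a'\}.
\]
Every group has one ball as its \emph{anchor}.
When $v_t$ arrives, we choose a ball $(x_t,a_t)$ of minimum radius which is heavy at time $t$ and satisfies $d(v_t,x_t)\leq a_t$.
It exists because all sufficiently large radii are feasible and no radius below $f_{\min}/t$ is.
We apply the first of the following cases that fits.
\begin{enumerate}
\item If $(x_t,a_t)$ conflicts with an anchor of radius at most $a_t$, then $v_t$ joins the group of any such anchor.
\item If $(x_t,a_t)$ conflicts with an anchor of larger radius, then $v_t$ joins its group, and $(x_t,a_t)$ replaces that anchor.
\item Otherwise $v_t$ starts a new group with anchor $(x_t,a_t)$.
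\end{enumerate}

\paragraph{Tracking.}
This rule has two parameters, an integer $\rho\geq2$ and a number $\eps\in(0,1]$.
Let $w_1,w_2,\ldots$ be the clients of a group in the order of their arrival.
Batch $0$ consists of $w_1$, and batch $i\geq1$ consists of the $w_j$ with $\rho^{i-1}<j\leq\rho^i$.
Let $S_i(x)$ be the sum of the distances from $x$ to the clients of batch $i$, and let $B_{-1}=0$.

When $w_{\rho^i}$ arrives, batch $i$ is complete.
We then choose a site $c_i$ which minimizes
\begin{equation}\label{eq:choice}
 \max\{f(x),B_{i-1}\}+\eps S_i(x)
\end{equation}
over $x\in X$, up to an additive error of $\eps2^{-i-1}f_{\min}$.
The error is allowed only because the infimum need not be attained.
Let $B_i$ be the value of~\eqref{eq:choice} at $c_i$.
Let $\varphi_i=\max_{l\leq i}f(c_l)$ and, for $i\geq 1$, let $d_i=d(c_{i-1},c_i)$.

The group has one \emph{active} facility.
If $i\geq1$ and $g(d_i)\leq\varphi_i$, we move it from $c_{i-1}$ to $c_i$.
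Otherwise we open a new active facility at $c_i$, and the previous one, if any, stays where it is forever.
Every client is assigned to the active facility of its group, after the relocation it may have triggered.

\medskip
For finite $X$, both rules can be evaluated in polynomial time by enumerating the sites.
Our main result is the following guarantee.

\begin{theorem}\label{th:main}
For every metric space, all opening costs and every nondecreasing movement cost, GaT has a competitive ratio of at most
\[
 (1+441\eps)\Bigl(\frac{\Lambda}{\ln\rho}+\frac{8\rho}{\eps}\Bigr).
\]
For $\rho=2$ and $\eps=1$ this is $\calO(1+\Lambda)$.
For large $\Lambda$, the choice $\rho=\lceil\Lambda/\ln^3\Lambda\rceil$ and $\eps=1/\ln\Lambda$ gives $(1+o(1))\frac{\Lambda}{\ln\Lambda}$.
\end{theorem}

We analyze the two rules separately and combine the results in Section~\ref{sec:combine}.

\subsection{Analysis of the Grouping Rule}\label{sec:group}

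We show that each group can be served well from a single site chosen in hindsight.

\begin{theorem}\label{th:group}
For every input and every finite nonempty $O\subseteq X$, there is a site $y_G$ for each group $G$ such that
\[
 \sum_G f(y_G)\leq C(O)\qquad\text{and}\qquad\sum_G\sum_{v\in G}d(v,y_G)\leq440\,C(O).
\]
\end{theorem}

The factor $1$ in the first inequality becomes the leading constant of our competitive ratios.
The factor $440$ affects only lower order terms.
We start with two invariants.

\begin{lemma}\label{le:anchors}
The anchors of different groups never conflict.
Moreover, at any time after step $t$, the anchor $(x,a)$ of the group of $v_t$ satisfies $d(v_t,x)+4a\leq11a_t$.
\end{lemma}

\begin{proof}
Only Case~2 could create a conflict between anchors.
Suppose that in this case $(x_t,a_t)$ conflicts with the anchors $(x,a)$ and $(x',a')$ of two groups.
Since Case~1 does not apply, $a,a'\geq4a_t$.
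Hence
\[
 d(x,x')\leq(2a+4a_t)+(2a'+4a_t)\leq2a+2a'+2\min\{a,a'\},
\]
so these two anchors were already in conflict.
By induction this is impossible.
The new anchor therefore conflicts only with the one it replaces.

Consider the second claim directly after step $t$.
In Cases~2 and~3 the left side is at most $5a_t$.
In Case~1 we have $a\leq a_t$, and it is at most $a_t+(2a_t+4a)+4a\leq11a_t$.
If the anchor $(x,a)$ is later replaced by $(x',a')$, then $a'\leq a/4$ and
\[
 d(x,x')+4a'\leq2a+8a'\leq4a.
\]
By the triangle inequality, the left side does not increase.
\end{proof}

We now define the sites $y_G$.
Let $(x,a)$ be the final anchor of $G$.
If $O$ contains a site within distance $2a$ of $x$, let $y_G$ be such a site.
Otherwise let $y_G=x$.
Let $Z$ consist of $O$ and all the sites $y_G$.

\begin{lemma}\label{le:opening}
We have $\sum_Gf(y_G)\leq f(Z)\leq C(O)$.
\end{lemma}

\begin{proof}
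By Lemma~\ref{le:anchors}, the sets $\{p\in M:d(p,x)\leq2a\}$ of the final anchors $(x,a)$ are disjoint.
In particular the sites $y_G$ are distinct, which gives the first inequality.

Suppose $y_G\notin O$, and let $(x,a)$ be the final anchor of $G$.
Then $y_G=x$, and every client within distance $a$ of $x$ has distance more than $a$ from $O$.
The anchor is heavy, so these clients contribute at least $f(x)$ to $\sum_td(v_t,O)$.
No client is used for two anchors.
Hence $f(Z\setminus O)\leq\sum_td(v_t,O)$.
\end{proof}

Let $y(t)$ be the site $y_G$ of the group of $v_t$, and let $s_t=d(v_t,y(t))$.
Lemma~\ref{le:anchors} implies
\begin{equation}\label{eq:st}
 s_t\leq11a_t.
\end{equation}
Summing this inequality is not enough, since the radii $a_t$ can add up to much more than $C(O)$.
We use an additional observation.
If a client is much closer to $Z$ than to $y(t)$, then $Z$ contains two sites near this client whose distance is about $s_t$.
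The next proof charges such clients to the savings obtained when sites at this distance may stand in for each other.

\begin{lemma}\label{le:service}
We have $\sum_ts_t\leq88\sum_td(v_t,Z)+352f(Z)$.
\end{lemma}

\begin{proof}
For a client with $s_t>0$, define its \emph{scale} as the number $R\in\{4^j:j\in\mathbb{Z}\}$ with $11R<s_t\leq44R$.
If $d(v_t,Z)>R/2$, then $s_t\leq88\,d(v_t,Z)$.
It remains to handle the sets
\[
 V_R=\{t: v_t\text{ has scale }R\text{ and }d(v_t,Z)\leq R/2\}.
\]

Fix $R$ and a site $z$, and consider the indices $t\in V_R$ with $d(v_t,z)\leq R$.
There are fewer than $f(z)/R$ of them.
Otherwise $(z,R)$ would be heavy at the last such time $t$, which gives $a_t\leq R$ and contradicts~\eqref{eq:st}.
Therefore
\begin{equation}\label{eq:count}
 \sum_{t\in V_R:\;d(v_t,z)\leq R}s_t\leq44f(z).
\end{equation}

Call $Z'\subseteq Z$ an \emph{$r$-cover} if every point of $Z$ is within distance $r$ of $Z'$.
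Let $\tau(r)$ be the minimum of $f(Z')$ over all $r$-covers.
The function $\tau$ is nonincreasing and has values in $[0,f(Z)]$.
Take a cheapest $R/2$-cover $Z_R$, and join two distinct sites of $Z_R$ by an edge if their distance is at most $46R$.
Let $A_R\subseteq Z_R$ be the set of sites which have a neighbor.

Let $t\in V_R$.
There are $z,z'\in Z_R$ with $d(v_t,z)\leq R$ and $d(y(t),z')\leq R/2$.
They are distinct because $s_t>11R$, and $d(z,z')\leq R+44R+R/2\leq46R$.
Thus $z\in A_R$, and~\eqref{eq:count} yields
\[
 \sum_{t\in V_R}s_t\leq44f(A_R).
\]

We now use Ore's observation that a graph without isolated vertices has two disjoint dominating sets~\cite{Ore62}.
Properly color a spanning tree of each component on $A_R$ with two colors.
Then every site in $A_R$ has a neighbor of the other color.
Removing the more expensive color class from $Z_R$ saves at least $f(A_R)/2$ and leaves a $47R$-cover.
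In particular $\tau(128R)\leq\tau(R/2)-f(A_R)/2$, and so
\[
 \sum_{t\in V_R}s_t\leq88\bigl(\tau(R/2)-\tau(4^4R/2)\bigr).
\]
Summing over $R=4^j$ gives four telescoping sums, one for each residue of $j$ modulo $4$.
The total is at most $88\cdot4f(Z)$.
\end{proof}

Since $O\subseteq Z$, we have $\sum_td(v_t,Z)\leq C(O)$.
Lemmas~\ref{le:opening} and~\ref{le:service} therefore prove Theorem~\ref{th:group}.

\subsection{Analysis of the Tracking Rule}\label{sec:track}

Fix a group with clients $w_1,\ldots,w_N$ and an arbitrary site $y$.
Its last complete batch has index $h=\lfloor\log_\rho N\rfloor$.
We abbreviate
\[
 S=\sum_{j=1}^Nd(w_j,y),\qquad B=(1+\eps)f(y)+\eps S,\qquad E=\frac{4B}{\eps},\qquad e_i=d(c_i,y).
\]
The choice~\eqref{eq:choice} ensures that the sites $c_i$ are affordable and approach $y$ quickly.

\begin{lemma}\label{le:centers}
We have $\varphi_h\leq B$ and $\sum_{i=0}^h\rho^ie_i\leq E$.
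In particular, $d_i\leq E\rho^{1-i}$ for $1\leq i\leq h$.
\end{lemma}

\begin{proof}
Using $y$ as a candidate in~\eqref{eq:choice} shows by induction that
\[
 B_i\leq f(y)+\eps\sum_{l=0}^i\bigl(S_l(y)+2^{-l-1}f_{\min}\bigr)\leq B.
\]
As $f(c_i)\leq B_i$, the first claim follows.
We also have $B_i\geq B_{i-1}+\eps S_i(c_i)$ and hence $\sum_iS_i(c_i)\leq B/\eps$.
Batch $i$ has at least $\rho^i/2$ clients.
Summing the triangle inequality over them gives
\begin{equation}\label{eq:batch}
 \rho^ie_i\leq2\bigl(S_i(c_i)+S_i(y)\bigr).
\end{equation}
Thus $\sum_i\rho^ie_i\leq2(B/\eps+S)\leq E$.
Finally, $\rho^{i-1}d_i\leq\rho^{i-1}(e_{i-1}+e_i)\leq E$.
\end{proof}

\begin{lemma}\label{le:track}
The total cost of the group is at most $B\bigl(\frac{\Lambda}{\ln\rho}+\frac{8\rho}{\eps}\bigr)$.
\end{lemma}

\begin{proof}
We first bound the service cost.
Let $\rho^i\leq j<\rho^{i+1}$.
From the assignment of $w_j$ on, its facility occupies only sites $c_l$ with $l\geq i$.
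Hence $w_j$ pays at most $d(w_j,y)+\sum_{l=i}^he_l$.
The term $e_l$ occurs for fewer than $\rho^{l+1}$ clients.
By Lemma~\ref{le:centers}, the service cost is at most $S+\rho E$.

For the remaining costs, we pay in such a way that the active facility has received $\varphi_i$ after the relocation to $c_i$.
This covers all sites it has occupied.
The first facility receives $\varphi_0$.
For $i\geq1$, a move requires $g(d_i)+\varphi_i-\varphi_{i-1}$ and an opening requires $\varphi_i$.
In both cases we pay at most $\min\{\varphi_i,g(d_i)\}+\varphi_i-\varphi_{i-1}$.
With $\varphi=\varphi_h$ and $r_i=E\rho^{1-i}$, the facility and movement costs are thus at most
\[
 \varphi+\sum_{i=1}^h\min\{\varphi,g(r_i)\}.
\]
Note that $\varphi\leq E$.
We split the sum into two parts.

\textbf{1.} $\rho r_i>\varphi$:
Then $i<2+\log_\rho(E/\varphi)\leq2+E/\varphi$.
These terms contribute at most $2\varphi+E$.

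\textbf{2.} $\rho r_i\leq\varphi$:
Since $\rho^i\leq n$, we have $r_i\geq\varphi/n$.
The intervals $[r_i,\rho r_i)$ are therefore disjoint subsets of $[\varphi/n,\varphi]$.
As $g$ is nondecreasing,
\[
 \min\{\varphi,g(r_i)\}\leq\frac1{\ln\rho}\int_{r_i}^{\rho r_i}\min\{\varphi,g(r)\}\frac{dr}{r}.
\]
Since $\varphi$ is the opening cost of some site, these terms contribute at most $\varphi\Lambda/\ln\rho$ by~\eqref{eq:Lambda}.

Altogether the group costs at most $S+(\rho+1)E+3\varphi+\varphi\Lambda/\ln\rho$.
Using $S\leq B/\eps$ and $\varphi\leq B$, the first three terms sum to at most $(4\rho+8)B/\eps\leq8\rho B/\eps$.
\end{proof}

\subsection{Total Cost and the Static Case}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a solution $O$ and apply Lemma~\ref{le:track} to each group $G$ with the site $y_G$ from Theorem~\ref{th:group}.
The values $B$ of all groups add up to
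\begin{equation}\label{eq:sumB}
 \sum_G\Bigl((1+\eps)f(y_G)+\eps\sum_{v\in G}d(v,y_G)\Bigr)\leq(1+441\eps)\,C(O).
\end{equation}
Taking the infimum over $O$ proves the stated ratio.
For the second choice of parameters, we have $\eps=o(1)$, $\ln\rho=(1-o(1))\ln\Lambda$ and $\rho/\eps=\calO(\Lambda/\ln^2\Lambda)$.
\end{proof}

In the linear case we may take $n=\infty$ and $\Lambda=1+\ln D$, so the parameters depend only on $D$.
The result matches Theorem~\ref{th:lowerlinear}.

\begin{corollary}
For a movement cost of $D$ per unit of distance, GaT is $(1+o(1))\frac{\ln D}{\ln\ln D}$-competitive in every metric space with arbitrary opening costs.
For bounded $D$ it is $\calO(1)$-competitive.
\end{corollary}

Applying Theorem~\ref{th:main} with $n=\infty$ and Theorem~\ref{th:lower} with $n\to\infty$ also gives a characterization.

\begin{corollary}
Fix $g$ and a uniform opening cost $f$, and consider instant or peak service.
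A competitive ratio independent of the metric and of the number of clients is achievable if and only if
$\int_0^f\min\{f,g(r)\}\frac{dr}{r}<\infty$.
\end{corollary}

In the static case, the parameters in Theorem~\ref{th:main} depend on $n$.
We can avoid this by letting the growth factor of the batches increase over time.

\begin{theorem}\label{th:static}
There is a deterministic algorithm for classical Online Facility Location with arbitrary opening costs which does not know the number $n$ of clients and is $(1+o(1))\frac{\ln n}{\ln\ln n}$-competitive.
\end{theorem}

\begin{proof}
We keep the grouping rule and modify the tracking rule.
Let
\[
 \rho_i=\max\Bigl\{2,\Bigl\lceil\frac{i}{\ln^2(i+2)}\Bigr\rceil\Bigr\},\qquad
 q_i=\prod_{l=1}^i\rho_l,\qquad W_i=\frac{i+1}{\ln(i+2)}.
\]
Batch $0$ is $w_1$, and batch $i\geq1$ consists of the $w_j$ with $q_{i-1}<j\leq q_i$.
When $w_{q_i}$ arrives, we open a new active facility at a site $c_i$ which minimizes $f(x)+W_iS_i(x)$ up to an error of $2^{-i-1}f_{\min}$.
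Let $H$ be the largest index with $q_H\leq n$.
Since $\ln q_i=(1+o(1))\,i\ln i$, we have $H=(1+o(1))\frac{\ln n}{\ln\ln n}$.

Fix a group and a site $y$, and define $S$ and $e_i$ as before.
Each complete batch has an index $i\leq H$ and satisfies
\begin{equation}\label{eq:static}
 f(c_i)+W_iS_i(c_i)\leq(1+2^{-i-1})f(y)+W_iS_i(y).
\end{equation}
Hence the opening cost of the group is at most $(H+2)f(y)+S\max_{i\leq H}W_i$.
Batch $i$ has at least $q_i/2$ clients.
Arguing as for~\eqref{eq:batch} and using~\eqref{eq:static}, we get $q_ie_i\leq4f(y)/W_i+4S_i(y)$.
Fewer than $q_{i+1}$ clients are assigned to the facility opened for batch $i$.
The service cost is therefore at most
\[
 S+\sum_iq_{i+1}e_i\leq S+4\sum_i\rho_{i+1}\Bigl(\frac{f(y)}{W_i}+S_i(y)\Bigr),
\]
where the sums run over the complete batches.
We have $\rho_{i+1}/W_i=\calO(1/\ln(i+2))$, and the sum of these terms over $i\leq H$ is $\calO(H/\ln H)$.
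Also $W_i$ and $\rho_{i+1}$ are $\calO(H/\ln H)$ for all $i\leq H$.
So the group costs at most
\[
 Hf(y)+\calO(H/\ln H)\cdot(f(y)+S).
\]
By Theorem~\ref{th:group}, the sum over all groups is at most $(H+\calO(H/\ln H))\,C(O)$ for every solution $O$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Limited Movement Variant}\label{sec:limited}

Migrating a service takes time, so a facility may be unable to reach its destination before the next client appears.
The second model of~\cite{Feldkord18} accounts for this.
We state it for an arbitrary normed space with a uniform opening cost $f$.
Movement costs $D\geq1$ per unit of distance, and each facility may travel a distance of at most $m>0$ in each step.
The relevant parameter is
\[
 Q=\max\bigl\{D,\sqrt{f/m}\bigr\}.
\]

\begin{theorem}
In every normed space and under each service convention, every randomized online algorithm for the Limited Movement Variant has a competitive ratio of at least $(1-o(1))\frac{\ln Q}{\ln\ln Q}$.
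\end{theorem}

\begin{proof}
If $Q=D$, this follows from Theorem~\ref{th:lowerlinear}.
Otherwise consider inputs with at most $n=\lfloor Q\rfloor$ clients.
No facility travels farther than $nm$.
Freezing the algorithm therefore increases its cost by at most $n^2m\leq f\leq\Copt$, and its ratio by at most $1$.
The static bound of Theorem~\ref{th:lowerlinear} applies to the frozen algorithm.
\end{proof}

For the upper bound we change only how the active facility gets from $c_{i-1}$ to $c_i$.
If
\begin{equation}\label{eq:travel}
 d_i\leq\min\{f/D,\;m\rho^i\},
\end{equation}
it travels along the segment between them at full speed, beginning in the current step.
It remains the active facility on the way.
Otherwise we open a new active facility at $c_i$.
A journey takes at most $\rho^i$ steps, so it is finished before $w_{2\rho^i}$ arrives.
In particular it is finished before the next relocation of the group.

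\begin{theorem}
With suitable parameters, the modified algorithm is $(1+o(1))\frac{\ln Q}{\ln\ln Q}$-competitive for the Limited Movement Variant in every normed space.
For bounded $Q$ it is $\calO(1)$-competitive.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:track}.
The sites $c_i$ have not changed, so Lemma~\ref{le:centers} still holds.

From the assignment of $w_j$ on, its facility is always at a site $c_l$ with $j<\rho^{l+1}$ or on a segment from $c_l$ to $c_{l+1}$ with $j<2\rho^{l+1}$.
By convexity of the norm, every point of this segment is within distance $\max\{e_l,e_{l+1}\}$ of $y$.
Hence $w_j$ pays at most
\[
 d(w_j,y)+\sum_{l\leq h:\;j<2\rho^{l+1}}e_l,
\]
and the service cost of the group is at most $S+2\rho E$.

The first facility costs $f$, and by~\eqref{eq:travel} every relocation costs at most $f$.
We again distinguish two kinds of indices $i\geq1$.

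\textbf{1.} $\rho^{i-1}<QE/f$:
There are at most $1+\log_\rho Q+E/f$ such indices.
Their relocations cost at most $f+f\log_\rho Q+E$.

\textbf{2.} $\rho^{i-1}\geq QE/f$:
Then $d_i\leq E\rho^{1-i}\leq f/Q$.
We have $f/Q\leq f/D$ and, since $E\geq f$, also $f/Q\leq mQ\leq m\rho^i$.
So~\eqref{eq:travel} holds and the relocation costs at most $DE\rho^{1-i}$.
These bounds form a geometric series whose first term is at most $f$, and they sum to at most $2f$.

The group therefore costs at most
\[
 S+(2\rho+1)E+4f+f\log_\rho Q\leq B\Bigl(\frac{\ln Q}{\ln\rho}+\frac{13\rho}{\eps}\Bigr).
\]
We sum over the groups using~\eqref{eq:sumB} and choose the parameters as in Theorem~\ref{th:main}, with $\ln Q$ in place of $\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Deciding which clients should share a facility costs an online algorithm only a constant factor.
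The growth of the competitive ratio comes from locating the facility of each group, and it is governed by the price of a correction at each distance scale.
To first order, the line is already as hard as any metric for linear movement costs, and neither randomization nor non-uniform opening costs change the ratio.

Our bounds are sharp when movement is expensive.
For small $D$ they give a large constant, and finding the best ratio for $D=1$ remains open.
It would also be useful to know whether a memoryless algorithm can achieve the same guarantees in general metrics.

Finally, under instant service one may compare against an offline solution which moves its facilities as well.
Such a solution can use one facility for different regions at different times.
A grouping rule for that benchmark would have to take the arrival times of the clients into account along with their positions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
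\end{document}
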